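# Every Properly Triangulated Toroidal Graph Has a Rectangular Dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** A toroidal rectangular dual represents a graph on the torus by axis-aligned rectangles that tile a flat torus, with no four meeting in a point. Biedl, Kindermann, and Klawitter showed how to test whether a given *regular edge labeling* describes such a tiling, and asked whether every properly triangulated toroidal graph has a labeling that does. We prove that it does, and we construct the rectangular dual in linear time. We also answer their second question: for a given labeling, we decide in linear time whether some embedding yields a flat torus with axis-aligned sides. Finally, we show that such a flat torus can always be achieved if all non-contractible cycles have length at least six, whereas length at least four is not enough.

## 1 Introduction

A *rectangular dual* of a plane graph is a partition of a rectangle into rectangles, one per vertex, in which contacts correspond to edges and no four rectangles meet. An internally triangulated plane graph with a quadrangular outer face has one exactly if it has no separating triangle, and it can be found in linear time [9, 10, 11]. The usual intermediate step is a *regular edge labeling (REL)*, which records for every edge on which sides the two rectangles touch.

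Biedl, Kindermann, and Klawitter [2] carried these notions over to the cylinder and the torus. A toroidal graph with a rectangular dual must be a *properly triangulated toroidal (PTT) graph*, that is, an essentially 4-connected triangulation. Bonichon and Lévêque [3] had shown that every PTT graph has a REL. On the torus, however, a REL need not come from rectangles. It does so exactly if it is *realizable*, meaning that every edge lies on a directed cycle of its own color [2]. Even then, the flat torus may have to be a slanted parallelogram.

Two questions were left open in [2], the first as the main problem. Does every PTT graph have a realizable REL? And when can the embedding be chosen so that a given REL is realized on a *rectangular* flat torus?

**Contribution.** We answer both questions. A toroidal graph has a rectangular dual if and only if it is a PTT graph; loops and parallel edges are allowed. The dual can be computed in linear time, with integer side lengths at most $4n$ for $n$ vertices (Theorem 8). For a given REL, we characterize when some embedding leads to a rectangular flat torus, and we test this in linear time (Theorem 9).

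We then consider rectangular flat tori when neither a REL nor an embedding is given. Every PTT graph of edge-width at least six has a dual on one (Theorem 14), while a graph of edge-width four has none (Theorem 15). We do not settle edge-width five.

In Section 3 we prescribe a few monochromatic paths that force realizability, and fill the regions between them with the planar algorithm. Section 4 uses the same tools for rectangular flat tori.

**Related Results.** Visibility representations of toroidal graphs were first obtained on slanted flat tori [13] and later on rectangular ones [1]. For Schnyder woods on the torus, Gonçalves and Lévêque [6] likewise need a global condition on monochromatic cycles in addition to the local rule. Schramm [14] represents triangulations by square tilings; see Cong [4] for the torus. In that setting squares may degenerate and four of them may meet. Lin, Lin, and Chang [12] minimize the length of a rectangular tiling of a given flat torus, without prescribing contacts.

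## 2 Preliminaries

### 2.1 Toroidal Graphs and Their Cycles

A toroidal graph $G$ is given by its rotation system. We write $\tilde G$ for its universal cover and $\Gamma\cong\mathbb Z^2$ for the group of deck translations. The graph $G$ is a *PTT graph* if it is triangulated, $\tilde G$ is simple, and every 3-cycle of $\tilde G$ bounds a face. It then has $n$ vertices and $3n$ edges. Its *edge-width* is the length of a shortest non-contractible cycle.

Every closed walk $C$ has a *class* $[C]\in\Gamma$. The algebraic number of times that $C$ crosses $C'$ from left to right is $\det([C],[C'])$. A *basis* is a pair $(H,M)$ in $\Gamma$ with $\det(H,M)=1$. Choosing an embedding on the flat torus amounts to choosing a basis, namely the classes of the horizon and the meridian.

A *two-sided chord* of a non-contractible cycle $C$ is an edge, possibly a loop, that leaves $C$ on one side and returns to it on the other.

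We often use the following standard form of the Hex theorem (see [5]). It follows by walking along the triangles that have vertices of both colors.

**Lemma 1.** *Color the vertices of a triangulated disk or cylinder black and white.*

1. *If the boundary of the disk consists of four non-empty arcs that are alternately black and white, then a black path joins the black arcs or a white path joins the white arcs.*
2. *In the cylinder, a black path joins the two boundaries or there is a non-contractible white cycle.*

### 2.2 Rectangular Duals and Regular Edge Labelings

We view a *toroidal rectangular dual* of $G$ as a tiling of the plane by axis-aligned rectangles such that no four share a point, the embedded contact graph is $\tilde G$, and $\Gamma$ acts by translations. For any basis $(H,M)$, the translation vectors of $H$ and $M$ span a flat torus. It is *rectangular* if $H$ points right and $M$ points up. Our algorithms output one rectangle per vertex of $G$ and the two vectors.

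A *REL* $\mathcal L$ colors the edges blue and red and directs them. Label a half-edge $0,1,2,3\in\mathbb Z_4$ if it is outgoing red, outgoing blue, incoming red, or incoming blue, respectively. The *REL property*, required at every vertex, says that the labels form four non-empty blocks $0,1,2,3$ in counterclockwise order. A rectangular dual *realizes* the REL in which blue edges point up and red edges point right. We call $\mathcal L$ *orbital for $(H,M)$* if it is realized on the rectangular flat torus with this basis.

Let $L_1(G)$ and $L_2(G)$ be the blue and the red subgraph. Monochromatic paths, walks, and cycles are always directed. No monochromatic cycle is contractible [2, 3]. A red and a blue walk cross at every common vertex, the red one from left to right.

**Observation 2.** *The graph $L_i(G)$ is strongly connected if it contains*

1. *two closed walks with linearly independent classes, or*
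2. *a cycle that has a two-sided chord in $G$.*

*Proof.* In both cases the given subgraph is strongly connected and meets every non-contractible cycle of $G$. In (1) this follows from the algebraic crossing numbers. In (2), a non-contractible cycle disjoint from the given one would have to cross the chord. Every vertex reaches a cycle of $L_i(G)$ and is reached from one, so the claim follows. ∎

We obtain coordinates from flows, as is common for orthogonal drawings [15]. A circulation $w$ is a combination of cycles and so has a class $[w]\in\Gamma\otimes\mathbb R$. It is *positive* if it is positive on every edge.

**Lemma 3.** *Let $w$ and $h$ be positive circulations on $L_1(G)$ and $L_2(G)$. In linear time we can compute a toroidal rectangular dual that realizes $\mathcal L$, has contact lengths $w$ and $h$, and in which $\gamma\in\Gamma$ acts as the translation by*
$$\big(\det(\gamma,[w]),\ \det([h],\gamma)\big).$$
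*Every dual that realizes $\mathcal L$ arises in this way.*

*Proof.* Give each vertex a rectangle whose width and height are the amounts of $w$ and $h$ passing through it. Divide its boundary into one segment per half-edge, in the order of the rotation system, with lengths given by $w$ and $h$. Glue the two segments of each edge by a translation. The result is a torus.

Along a face of $G$, the label changes by 2 on each of the three edges, and by 0 or 1 at each of the three vertices. The total is $0$ modulo 4, so the label changes at exactly two vertices. Hence three rectangles meet there with angles $90^\circ,90^\circ,180^\circ$. The torus is therefore flat everywhere, and its universal cover is the Euclidean plane with $\Gamma$ acting by translations.

A walk along rectangle sides moves right by $w(e)$ when it crosses a blue edge $e$ from left to right. It moves up by $h(e)$ when it crosses a red edge $e$ from right to left. This gives the formula. The rectangles can be placed by traversing a spanning tree. Conversely, the contact lengths of any dual are positive circulations. ∎

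For a realizable REL, let $K_i$ be the convex cone spanned by the classes of the cycles of $L_i(G)$, and let $K_i^\circ$ be its relative interior. The classes of the positive circulations on $L_i(G)$ are exactly the elements of $K_i^\circ$. Since red crosses blue only from left to right,
$$\det([h],[C])>0\quad\text{and}\quad\det([C'],[w])>0$$
for every blue cycle $C$ and every red cycle $C'$. Thus each $K_i$ is a ray or a two-dimensional cone of angle less than $180^\circ$. Lemma 3 now gives the following restatement of a criterion from [2].

**Corollary 4.** *A realizable REL is orbital for $(H,M)$ if and only if $H\in K_2^\circ$ and $M\in K_1^\circ$.*

## 3 Rectangular Dual on the Torus

In this section, $G$ is a PTT graph. We first describe the planar pieces and then cut the torus into such pieces.

### 3.1 Cells and Windmills

A *cell* is a disk of $\tilde G$ bounded by a cycle, with four *corners* $sw,se,ne,nw$ in counterclockwise order. We allow one pair of consecutive corners to coincide in a *double corner*. The corners split the boundary into four *sides*, none of which may have a chord inside the disk. The bottom and top sides are red and directed from left to right. The left and right sides are blue and directed upward.

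The *angle* of a boundary vertex is 0 at a double corner, 1 at any other corner, and 2 otherwise. A *filling* colors and directs the inner edges so that two conditions hold:

- every inner vertex has the REL property;
- at a boundary vertex of angle $\alpha$, the labels in the cell increase counterclockwise in steps of 0 or 1, by $\alpha$ in total.

Suppose that the torus is cut into cells that agree on their common edges, and that the angles at each vertex of the cut add up to 4. Then any fillings of the cells combine into a REL. In the same way, fillings of subcells combine into a filling of a cell if the angles add up correctly.

**Lemma 5.** *Every cell has a filling, and one can be found in linear time.*

*Proof.* Surround the cell with a 4-cycle of new vertices, and join each of them to all vertices of one side. The result is simple and internally triangulated. It has no separating triangle, because $\tilde G$ has none and the sides have no chords. Hence it has a rectangular dual framed by the four new vertices, whose REL can be computed in linear time [9, 10]. The rectangles along one side of the frame touch each other in order, so the sides of the cell get the prescribed colors and directions. Deleting the frame leaves a filling. ∎

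In a filled cell that is part of a REL, every vertex not on the top side has an outgoing blue edge in the cell. Since blue cycles are non-contractible, we get:

> (∗) Every vertex of the cell has a blue path within the cell to the top side.

Now let the four corners be distinct. Partition the boundary vertices into *half-open sides*: $A_b$ is the bottom side without $se$, $A_r$ the right side without $ne$, $A_t$ the top side without $nw$, and $A_\ell$ the left side without $sw$. Each of them contains exactly one corner.

**Lemma 6.** *Let $D$ be a cell with distinct corners in which no edge joins $A_b$ and $A_t$. In linear time we can find a filling with a blue path from $se$ to $nw$. If also no edge joins $A_r$ and $A_\ell$, then the filling in addition has a red path from $sw$ to $ne$.*

*Proof.* **Case 1 – some edge joins $r\in A_r$ and $l\in A_\ell$.** Choose this edge to maximize the position of $l$ on the left side minus the position of $r$ on the right side. Color it blue and direct it from $r$ to $l$.

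The part of $D$ below the edge is a cell with double corner $l$ and right side $\langle se,\dots,r,l\rangle$. The part above is a cell with double corner $r$ and left side $\langle r,l,\dots,nw\rangle$. These two sides have no chords by the choice of the edge. Fill both cells using Lemma 5.

**Case 2 – there is no such edge.** Color white the vertices of $A_r\cup A_\ell$ and all inner vertices that have a neighbor in $A_b$. Color all other vertices black. A black path could leave $A_b$ only along an edge to $A_t$, and no such edge exists. By Lemma 1 there is a path $P$ from $A_r$ to $A_\ell$ whose interior vertices are inner vertices of $D$ adjacent to $A_b$. Likewise, there is a path $P'$ from $A_t$ to $A_b$ whose interior vertices are inner vertices of $D$.

Let $z$ be the first vertex of $P'$ on $P$; it is an inner vertex of $D$. We obtain four paths from $z$ to the four half-open sides, disjoint except for $z$: two along $P$, one along $P'$, and a single edge to $A_b$. Call them *arms*.

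Replace the arm to each half-open side $A$ by a shortest path from $z$ to $A$ that uses only interior vertices of this arm. Choose its last edge to end as close as possible to the corner in $A$. Let $Q_A$ be the path that runs from this corner along $A$ to the arm, and then along the arm to $z$. By construction, $Q_A$ has no chord in $D$.

Color the arms to $A_b$ and $A_t$ red, and direct them from $A_b$ through $z$ to $A_t$. Color the other two blue, and direct them from $A_r$ through $z$ to $A_\ell$. The arms cut $D$ into four disks.

The disk between the arms to $A_b$ and $A_r$ is a cell. It has a double corner where the first of these arms ends, and its other corners are $se$ and $z$. Its red sides are that arm and a piece of the bottom side of $D$, and its blue side is $Q_{A_r}$. The other three disks are rotated versions of this one.

The angles add up to 4 at $z$, and to the angle in $D$ at every boundary vertex. So we can fill the four cells using Lemma 5. The paths $Q_A$ form the two required paths. All steps are graph searches and take linear time. ∎

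We call the filling of Case 2 a *counterclockwise windmill*. Reflecting it and reversing the red edges gives a *clockwise windmill*, which has a blue path from $sw$ to $ne$ and a red path from $nw$ to $se$. A cell with distinct corners and no inner edge between opposite sides admits both.

### 3.2 From PTT Graph to Realizable REL

A *cross* is a pair of directed cycles $C_1,C_2$ with exactly one common vertex $v$, such that $H=[C_2]$ and $M=[C_1]$ form a basis $(H,M)$. Let $P_1$ and $P_2=\langle c_0,\dots,c_k\rangle$ be lifts of the two cycles that start at the same lift of $v$, and write $c_i'=c_i+M$. The paths $P_1$, $P_2$, $P_1+H$, and $P_2+M$ bound a disk, the *square* of the cross.

**Lemma 7.** *In linear time we can find a cross such that*

1. *$P_1$ and $P_2$ are induced paths of $\tilde G$,*
2. *there is no edge $c_ic'_j$ with $i<j$, and*
3. *$C_2$ has a two-sided chord, or neither cycle has one.*

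*Proof.* We first find some cross. Order the vertices by a breadth-first search. Let $v$ be the first vertex that has an edge, to itself or to an earlier vertex, whose fundamental cycle $C_1$ is non-contractible. Then the vertices of $C_1-v$ span no non-contractible cycle.

Cut the torus along $C_1$. Color the copies of the vertices of $C_1-v$ white and everything else black. By Lemma 1(2), a black path joins the two copies of $v$. Suitably directed, it gives $C_2$.

To *straighten* $C_2$, start at $c_0$. Repeatedly move to the neighbor of the form $c_j+tM$ for which $(j,t)$ is lexicographically largest, until $j=k$. The index $j$ increases in every step. So the resulting path projects to a cycle that again forms a cross with $C_1$, possibly with a different class $H$. By the greedy choice, the new path is induced and satisfies (2). The path $P_1$ is unchanged.

To *swap* the cycles, replace $(C_1,C_2)$ by $C_2$ and the reverse of $C_1$. Now straighten, swap, and straighten again, which gives (1) and (2). If $C_2$ has no two-sided chord at this point, swap and straighten once more. Then $C_1$ has no two-sided chord, so (3) holds as well. Every step takes linear time. ∎

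**Theorem 8.** *A toroidal graph $G$ has a toroidal rectangular dual if and only if it is a PTT graph. For a PTT graph with $n$ vertices, we can compute in linear time a REL in which $L_1(G)$ and $L_2(G)$ are both strongly connected, and a dual that realizes it with integer side lengths at most $4n$.*

*Proof.* In a rectangular dual, the contact graph $\tilde G$ is a simple triangulation. Three pairwise touching rectangles have a common point and hence enclose no other rectangle. So $G$ is a PTT graph.

Conversely, take the cross from Lemma 7, and color $C_1$ blue and $C_2$ red. Its square $D$ is a cell with distinct corners, and every filling of $D$ yields a REL of $G$.

**Case 1 – neither cycle has a two-sided chord.** Then no inner edge of $D$ joins opposite sides, and we fill $D$ with a counterclockwise windmill. We get blue closed walks of classes $M$ and $M-H$, and red closed walks of classes $H$ and $H+M$. Both color classes are strongly connected by Observation 2(1).

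**Case 2 – $C_2$ has a two-sided chord.** Then $L_2(G)$ is strongly connected for every filling, by Observation 2(2).

Color all inner edges of $D$ between the bottom and the top side blue, and direct them upward. Each has the form $c_{j}c'_{i}$ with $i\le j$. These edges cut $D$ into cells. A cell with distinct corners has no edge between $A_b$ and $A_t$, and we fill it using Lemma 6. We fill the other cells using Lemma 5.

Fix $j\in\{1,\dots,k\}$. We claim that $D$ contains a blue path $Q$ from some $c_p$ with $p\ge j$ to some $c'_q$ with $q<j$. If one of the cutting edges is such a path, we are done. Otherwise, each cutting edge has both indices less than $j$ or both indices at least $j$. Then $c_{j-1}c_j$ and $c'_{j-1}c'_j$ lie on the same cell. This cell has distinct corners, and its blue path from $se$ to $nw$ serves as $Q$.

By (∗), there is a blue path in $D$ from $c_j$ to the top side. It either ends at an index less than $j$, or it meets $Q$ by planarity. In both cases $c_j$ has a blue path to some $c'_i$ with $i<j$.

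Start at $c_k$ and concatenate translates of such paths until the index is 0. This gives a blue closed walk of class $tM-H$ for some $t\geq 1$. Together with $C_1$, it makes $L_1(G)$ strongly connected.

**Computation of coordinates.** Choose an out-tree and an in-tree of $L_1(G)$ with a common root. For each blue edge $e$, send one unit of flow from the root along the out-tree to $e$, through $e$, and back along the in-tree. The sum is a positive integer circulation, and it can be computed in linear time by summing over subtrees.

There are at most $2n$ blue edges, since at least $n$ edges are red. Each unit of flow visits a vertex at most twice, so at most $4n$ units pass through any vertex. Do the same for $L_2(G)$ and apply Lemma 3. ∎

It was also asked in [2] whether the *balanced* RELs of Bonichon and Lévêque are always realizable. They are not. Take the $2\times2$ toroidal grid and add diagonals that rise to the right in one column of squares and to the left in the other. Color the horizontal edges red, and direct all other edges upward in blue.

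Along a horizontal or vertical grid cycle, each vertex has two color changes on either side. So the REL is balanced, since by [3] it suffices to check two such cycles. But all diagonals point to the same vertical cycle, and so none of them lies on a blue cycle.

## 4 Rectangular Dual on the Rectangular Flat Torus

### 4.1 Choosing the Embedding for a Given REL

Write $\operatorname{cone}^\circ(\alpha,\beta)$ for the set of combinations of $\alpha$ and $\beta$ with positive coefficients. The algorithm below is a descent in the Stern–Brocot tree [8].

**Theorem 9.** *For a realizable REL $\mathcal L$ of a PTT graph, exactly one of the following holds.*

1. *$\mathcal L$ is orbital for some basis.*
2. *There is a basis $(\alpha,\beta)$ with $K_2^\circ\subseteq\operatorname{cone}^\circ(\alpha,\beta)$ and $K_1^\circ\subseteq\operatorname{cone}^\circ(\beta,-\alpha)$.*

*In linear time we can decide which one holds and find the basis. In the first case we can also compute a dual on the rectangular flat torus.*

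*Proof.* Suppose that (2) holds, and let $H\in K_2^\circ$ and $M\in K_1^\circ$ be elements of $\Gamma$. Then $H=a\alpha+b\beta$ and $M=c\beta-d\alpha$ with integers $a,b,c,d\ge1$. Hence $\det(H,M)=ac+bd\ge2$, and (1) fails by Corollary 4.

Following [2], compute a *left-first* and a *right-first* cycle of $L_i(G)$ by always taking the leftmost or the rightmost outgoing edge. No edge of $L_i(G)$ leaves the first cycle to the left or the second to the right. So their classes span $K_i$, and the sum $\sigma_i$ of these classes lies in $K_i^\circ$.

Let $s\in\Gamma$ be the primitive vector in the direction of $\sigma_1$, and choose $t$ with $\det(t,s)=1$. Every vector of $K_2^\circ$ has the form $pt+qs$ with $p>0$. If $t+ms\in K_2^\circ$ for some integer $m$, then $(t+ms,s)$ proves (1). Otherwise there is an integer $m$ such that $K_2^\circ\subseteq\operatorname{cone}^\circ(\alpha,\beta)$ for $\alpha=t+ms$ and $\beta=\alpha+s$.

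While $\alpha+\beta\notin K_2^\circ$, replace $\alpha$ or $\beta$ by $\alpha+\beta$ so that this inclusion is preserved. This is possible because $K_2^\circ$ is convex. The pair $(\alpha,\beta)$ remains a basis.

The value $\det(\alpha+\beta,s)$ increases in every round. It never exceeds $\det(\sigma_2,s)$, because $\sigma_2$ is a positive integer combination of $\alpha$ and $\beta$. A red and a blue cycle cross at most $n$ times, so $\det(\sigma_2,s)\le 4n$. Hence there are $O(n)$ rounds.

At the end $\alpha+\beta\in K_2^\circ$. If $K_1^\circ$ contains $\beta$ or $-\alpha$, then this vector forms a basis with $\alpha+\beta$, and (1) holds. Otherwise the convex cone $K_1^\circ$ contains $s\in\operatorname{cone}^\circ(\beta,-\alpha)$ but avoids both bounding rays, so (2) holds.

In case (1), let $(H,M)$ be the basis found. Construct a positive blue circulation as in Theorem 8, in each strongly connected component. Since $M\in K_1^\circ$, we can add non-negative multiples of the left-first and right-first cycles to make its class a multiple of $M$. Do the same for red and $H$, and apply Lemma 3. ∎

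### 4.2 From Large Edge-Width to Orbital REL

We now arrange four windmills like a checkerboard. Fix a basis $(H,M)$. A *scaffold* consists of two cycles of class $H$, the *rows*, and two cycles of class $M$, the *columns*, such that

- the two rows are disjoint and no edge joins them, and likewise for the columns;
- each row intersects each column in a path, called a *crossing*.

In $\tilde G$ we get rows $R_i$, columns $B_j$, and crossings $X_{ij}=R_i\cap B_j$ for $i,j\in\mathbb Z$, where $R_{i+2}=R_i+M$ and $B_{j+2}=B_j+H$. The *region* $D_{ij}$ is the disk bounded by $R_i,R_{i+1},B_j,B_{j+1}$.

A crossing is *trivial* if it is a single vertex. Otherwise it is *positive* [*negative*] if its row and column traverse it in the same direction [in opposite directions]. A positive crossing lies on the boundaries of the regions to its north-west and south-east. A negative crossing lies on the boundaries of the other two. A row or column is *mixed* if it has both a positive and a negative crossing.

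**Lemma 10.** *Suppose that a PTT graph $G$ has a scaffold whose rows and columns are induced in $\tilde G$ and not mixed. Then $G$ has a REL that is orbital for $(H,M)$.*

*Proof.* Make the columns blue and the rows red, each with its own direction. The edges of $X_{ij}$ follow the column if $i+j$ is even and the row if $i+j$ is odd. We call the crossing blue or red accordingly.

Every region becomes a cell with distinct corners and with no edge between opposite sides. The angles at each vertex add up to 4. Fill $D_{ij}$ with a clockwise windmill if $i+j$ is even, and with a counterclockwise windmill otherwise.

Let $p_{ij}$ and $q_{ij}$ be the first and last vertex of $X_{ij}$ along the row. For $i+j$ even, the windmills in $D_{ij}$ and $D_{i,j-1}$ give blue paths
$$q_{ij}\to p_{i+1,j+1}\qquad\text{and}\qquad p_{ij}\to q_{i+1,j-1}.\tag{1}$$

Let $X_{ij}$ be a non-trivial blue crossing. We claim that its last vertex along the column has a blue path to the first vertex of $X_{i+2,j}$ along the column. Follow the column to the first vertex $a$ of the red crossing $X_{i+1,j}$. If that crossing is trivial, continue along the column. Otherwise it has the same sign as $X_{ij}$.

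- If both are positive, then $a$ lies on the bottom side of $D_{i+1,j-1}$. By (∗), a blue path leads from $a$ to the top side. It meets the blue path of the windmill, which ends at $p_{i+2,j}$.
- If both are negative, then $a$ lies on the bottom side of $D_{i+1,j}$. In the same way it reaches $q_{i+2,j}$.

In either case we have reached the first vertex of $X_{i+2,j}$ along the column, which proves the claim.

A blue crossing is itself a blue path. Hence for $i+j$ even, $p_{ij}$ has a blue path to $q_{ij}$ or $q_{i+2,j}$, and $q_{ij}$ has a blue path to $p_{ij}$ or $p_{i+2,j}$. Combining these with (1) gives blue closed walks of classes $H+tM$ and $-H+t'M$ with $t,t'\ge1$. So $L_1(G)$ is strongly connected, and $M$ lies in the interior of $K_1$.

The construction is symmetric under a quarter turn, which exchanges rows with columns and red with blue. Thus $L_2(G)$ is strongly connected and $H\in K_2^\circ$. Corollary 4 finishes the proof. ∎

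It remains to get rid of mixed rows and columns. Let a non-trivial crossing $X$ lie on the boundary of a region $D$. At one end of $X$, its *column end*, the boundary of $D$ continues along the column. At the other end, its *row end*, the boundary continues along the row. A scaffold is *tight* if the following hold.

- **(T1)** All rows and columns are induced in $\tilde G$.
- **(T2)** For all such $X$ and $D$, the column end [row end] of $X$ has a neighbor inside $D$ that is adjacent to the other column [row] bounding $D$.

**Lemma 11.** *Every scaffold can be made tight without enlarging any crossing.*

*Proof.* We apply two operations, always to all lifts at once.

If a row or column has a chord, then the chord lies in a region, and we use it as a shortcut. If both of its ends lie in one crossing, we shortcut both the row and the column.

Suppose that (T1) holds and (T2) fails, say at a column end $x$. Apart from its two neighbors on the column, all neighbors of $x$ in $D$ are inner vertices of $D$. They form a path connecting those two neighbors. None of them is adjacent to the other column, so we may reroute the column along this path. This removes $x$ from the crossing.

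Both operations yield a scaffold and enlarge no crossing. The first shortens a cycle and the second shrinks a crossing, so the process ends. ∎

**Lemma 12.** *In a tight scaffold, let the boundary of a region $D$ contain two non-trivial crossings $X,X'$ of one column. Then some inner vertex $y$ of $D$ is adjacent to both column ends. Moreover, for each $Z\in\{X,X'\}$, either $y$ is adjacent to both ends of $Z$, or both ends of $Z$ have distance at most 2 from the crossing at the opposite corner of $D$.*

*Proof.* Let $R$ and $R'$ be the rows of $X$ and $X'$, and let $B^*$ be the other column bounding $D$. Let $x,x'$ be the column ends and $\bar x,\bar x'$ the row ends. The boundary of $D$ visits $\bar x,x,x',\bar x'$ in this order and then runs along $R'$, $B^*$, and $R$.

Call a path of length two through an inner vertex of $D$ a *link*. Two links with interleaved ends have the same middle vertex. By (T2) there are links from $x$ and from $x'$ to $B^*$, from $\bar x$ to $R'$, and from $\bar x'$ to $R$.

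If the link from $\bar x$ does not end in $X'$ and the link from $\bar x'$ does not end in $X$, then their ends interleave, and we get a link from $\bar x$ to $\bar x'$. So, up to symmetry, there is always a link from $\bar x$ to $X'$. Let $y$ be its middle vertex.

This link separates $x$ from $B^*$, so $y$ is adjacent to $x$ and to some $b\in B^*$. It either ends at $x'$ or also separates $x'$ from $B^*$, so $y$ is adjacent to $x'$ as well.

Suppose that $y$ is not adjacent to $\bar x'$. Then the link from $\bar x'$ to $R$ does not cross $\langle x',y,b\rangle$. It therefore ends on the boundary arc that runs from $x'$ via $\bar x'$ to $b$. This forces both its end and $b$ to lie in $R\cap B^*$, the crossing opposite to $X'$. So $\bar x'$ and $x'$ both have distance at most 2 from that crossing. The same argument with $\langle x,y,b\rangle$ applies to $X$. ∎

We call $y$ a *hub* of $D$. Along a mixed column the signs alternate. Hence between any two consecutive rows, exactly one of the two regions next to this column contains both crossings and so has a hub. These regions lie alternately to the left and to the right of the column.

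**Lemma 13.** *If a PTT graph of edge-width at least five has a scaffold, then it has a tight scaffold for the same basis in which no row or column is mixed.*

*Proof.* Take a tight scaffold. By symmetry between rows and columns, assume that a column $B$ is mixed.

**Making both crossings on $B$ trivial.** Consider the strip between consecutive rows $R,R'$. Let $D$ and $D'$ be its two regions next to $B$, where $D$ has a hub $y$ and column ends $x,x'$. No edge joins $R$ and $R'$. So by Lemma 1, each of the two regions contains a path between its two columns that avoids $R\cup R'$ and has all interior vertices inside the region.

Let $z$ be the end on $B$ of the path in $D'$. It lies strictly between $x$ and $x'$. The path in $D$ must pass through $y$. Replace its part between $y$ and $B$ by a path from $y$ to $z$ through the interior of the disk bounded by $\langle x,y,x'\rangle$ and $B$. Such a path exists by Lemma 1, because no edge joins the parts of $B$ before and after $z$.

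Closing the two paths along the other column gives a cycle of class $H$. It avoids the old rows, meets $B$ only in $z$, and meets the other column in a path. Do this in both strips of the torus. The old rows separate the two new cycles, so we can use the new cycles as rows. By Lemma 11, we obtain a tight scaffold in which one column has only trivial crossings. In particular, no row is mixed.

**The other column is not mixed.** Suppose that it is, with crossings $X,X'$ and hubs $y,y'$ in the two strips. For each of the two crossings, $y$ is adjacent to one end and $y'$ to the other. So if one hub is adjacent to both ends of a crossing, then $y$ and $y'$ have a common neighbor in it. If this happens for both $X$ and $X'$, we obtain a closed walk of length four and class $M$, a contradiction.

So assume that neither hub is adjacent to both ends of $X'$. Fix a lift of $X'$ and one of its ends. By Lemma 12, this end has distance at most 2 from the opposite crossing in each of the two regions that contain $X'$. These opposite crossings are trivial, and they are two different lifts of the same vertex of $G$. This gives a non-contractible closed walk of length at most four, again a contradiction. ∎

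**Theorem 14.** *Every PTT graph of edge-width at least six has a rectangular dual on a rectangular flat torus.*

*Proof.* De Graaf and Schrijver [7] proved that every graph on the torus of face-width $r\ge5$ contains the toroidal grid $C_k\times C_k$ with $k=\lfloor2r/3\rfloor$ as a minor. In a triangulation, face-width and edge-width coincide. So $G$ has a $C_4\times C_4$ minor.

The minor inherits an embedding on the torus. By Euler's formula this is a 4-regular quadrangulation, and hence a quotient $\mathbb Z^2/\Lambda$ of the square grid. In $C_4\times C_4$, vertices at distance two have exactly two common neighbors. Applied to $(0,0)$ and $(2,0)$, this forces $(4,0)\in\Lambda$, since the alternatives $(3,\pm1)$ and $(2,\pm2)$ would give some pair at least three common neighbors. Likewise $(0,4)\in\Lambda$. So the embedding is the standard one.

Take trees as branch sets. The horizontal and vertical cycles of the grid then yield four disjoint cycles of class $H$ and four disjoint cycles of class $M$, for some basis $(H,M)$. A horizontal and a vertical cycle meet within one tree, and hence in a path. Every second cycle of each family gives a scaffold. Now apply Lemmas 13 and 10. ∎

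### 4.3 Edge-Width Four Is Not Enough

Consider the triangular grid on $\mathbb Z^2$ with edge directions $(1,0)$, $(0,1)$, and $(1,1)$. Let $G_{13}$ be its quotient by
$$\Gamma=\{(p,q): p\equiv4q \pmod{13}\}.$$
This PTT graph has 13 vertices; it is the Paley graph of order 13.

The grid distance from the origin to $(p,q)$ is $\max(|p|,|q|,|p-q|)$. The only non-zero elements of $\Gamma$ at distance at most four are $\pm(4,1)$, $\pm(3,4)$, and $\pm(-1,3)$. So $G_{13}$ has edge-width four.

**Theorem 15.** *The graph $G_{13}$ has no rectangular dual on a rectangular flat torus, for any embedding and any REL.*

*Proof.* Suppose that it has one, with basis $(H,M)$.

**A level function.** Each of the functions $p$, $q$, and $p-q$ changes by at most 1 along an edge. On every non-zero element of $\Gamma$, at least two of them have absolute value at least 3. For the six shortest elements this is checked directly. For the others it holds because the largest of the three absolute values is at least 5 and is the sum of the other two.

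So one of these functions, say $\varphi$, has $a=|\varphi(H)|\ge3$ and $b=|\varphi(M)|\ge3$. Since $\varphi(\Gamma)=\mathbb Z$, the numbers $a$ and $b$ are coprime, and so $a+b\ge7$.

**A slanted cycle.** Along a left-first blue cycle, the left sides of the rectangles never move to the right. If $K_1$ is a ray, then this cycle has class $M$, so these left sides cover a vertical line. Likewise, if $K_2$ is a ray, then rectangle sides cover a horizontal line. Both cannot happen, since four rectangles would meet where the lines cross. By symmetry, assume that $H$ lies in the interior of the two-dimensional cone $K_2$.

After negating $\varphi$ if needed, $\varphi(H)=a$. Let $\varepsilon$ be the sign of $\varphi(M)$. There is a red cycle $C$ of class $cH+dM$ with $c\ge1$ and $\varepsilon d\ge1$. Put $\ell=\varphi([C])\ge ca+b$. Then $C$ has at least $\ell$ vertices, so the number $m$ of vertices not on $C$ is at most $13-\ell$. In particular $c\le3$, and $c=3$ forces $a=3$, $b=4$, and $m=0$. In all cases $b>c$.

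**Counting levels.** The lifts of $C$ cut the plane into strips. On the vertices strictly inside one strip, $\varphi$ takes at most $m$ values modulo $\ell$.

Fix a lift $\tilde C$ and a vertex $x$ on it. A generic vertical line through the rectangle of $x$ gives a blue path through $x$ that is invariant under $M$. This path meets every lift of $C$ in exactly one vertex, and it crosses $c$ strips per period. Over one period, $\varepsilon\varphi$ increases by $b>c$. So it increases by at least 2 during the crossing of some strip; call such a crossing *long*. A long crossing uses a vertex inside the strip, so $m\geq1$ and $c\le2$.

If $c=1$, then the crossing that starts at $x$ is long, and the value $\varphi(x)+\varepsilon$ occurs inside the strip above $\tilde C$. If $c=2$, then either the same holds, or the crossing that ends at $x$ is long and $\varphi(x)-\varepsilon$ occurs inside the strip below $\tilde C$. Since $\varphi$ takes all $\ell$ residues on $\tilde C$, we obtain
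$$\ell\le cm\le c\,(13-\ell).$$
For $c=1$ this contradicts $\ell\ge7$, and for $c=2$ it contradicts $\ell\ge2a+b\ge10$. ∎

## 5 Concluding Remarks

We showed that the toroidal graphs with a rectangular dual are exactly the PTT graphs, and that a dual can be found in linear time. For a given REL, we can also decide in linear time whether some embedding allows a rectangular flat torus.

When no REL is given, our results on rectangular flat tori leave a gap. The smallest edge-width that guarantees such a dual is five or six. At edge-width five, our proof fails only because a scaffold need not exist. Does every PTT graph of edge-width five have a dual on a rectangular flat torus? More generally, can the graphs that have one be recognized in polynomial time, with or without a prescribed embedding?

## References

1. T. Biedl. Visibility representations of toroidal and Klein-bottle graphs. In *Graph Drawing and Network Visualization (GD 2022)*, LNCS 13764, pages 404–417.
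2. T. Biedl, P. Kindermann, and J. Klawitter. Rectangular duals on the cylinder and the torus. arXiv:2506.07170, 2025.
3. N. Bonichon and B. Lévêque. A bijection for essentially 4-connected toroidal triangulations. *Electronic Journal of Combinatorics*, 26(1), 2019.
4. K. Cong. Square tilings of translation surfaces. MIT PRIMES manuscript, 2022.
5. D. Gale. The game of Hex and the Brouwer fixed-point theorem. *American Mathematical Monthly*, 86(10):818–827, 1979.
6. D. Gonçalves and B. Lévêque. Toroidal maps: Schnyder woods, orthogonal surfaces and straight-line representations. *Discrete & Computational Geometry*, 51(1):67–131, 2014.
7. M. de Graaf and A. Schrijver. Grid minors of graphs on the torus. *Journal of Combinatorial Theory, Series B*, 61(1):57–62, 1994.
8. R. L. Graham, D. E. Knuth, and O. Patashnik. *Concrete Mathematics*. Addison-Wesley, 2nd edition, 1994.
9. X. He. On finding the rectangular duals of planar triangular graphs. *SIAM Journal on Computing*, 22(6):1218–1226, 1993.
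10. G. Kant and X. He. Regular edge labeling of 4-connected plane graphs and its applications in graph drawing problems. *Theoretical Computer Science*, 172(1):175–193, 1997.
11. K. Koźmiński and E. Kinnen. Rectangular duals of planar graphs. *Networks*, 15(2):145–157, 1985.
12. H.-Y. Lin, W.-H. Lin, and G. J. Chang. The minimum length of an axis-aligned rectangular tiling of a flat torus. arXiv:2603.04765, 2026.
13. B. Mohar and P. Rosenstiehl. Tessellation and visibility representations of maps on the torus. *Discrete & Computational Geometry*, 19:249–263, 1998.
14. O. Schramm. Square tilings with prescribed combinatorics. *Israel Journal of Mathematics*, 84:97–118, 1993.
15. R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM Journal on Computing*, 16(3):421–444, 1987.
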